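```latex
\documentclass[10pt,journal,onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{On the Length of Double-Error-Correcting\\ MDS Codes over Even Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The MDS conjecture predicts that a $q$-ary maximum distance separable (MDS) code with minimum distance $5$ has length at most $q+1$. For linear codes this is classical, but the proofs pass to the dual code, which a nonlinear code does not have. In this work, the prediction is proved for unrestricted codes whenever $q\geq 4$ is even and not divisible by $3$. In particular, for $q=2^m\geq 4$, no double-error-correcting MDS code is longer than the doubly extended Reed--Solomon code. More precisely, for all these $q$, a code of length $q+2$ and minimum distance $5$ is smaller than the Singleton bound by an explicit factor $1-\Theta(q^{-2})$. It follows that every MDS code with minimum distance at least $5$ over such an alphabet has dimension at most $q-3$. Odd alphabet sizes and multiples of $6$ are not settled here.
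\end{abstract}

\section{Introduction}

\IEEEPARstart{L}{et} $\A$ be a set of $q$ symbols. The elements of $\A^n$ are \emph{words}, and the \emph{distance} between two words is the number of positions where they disagree. A set of $M$ words that are pairwise at distance at least $d$ is an $(n,M,d)_q$ \emph{code}, and $A_q(n,d)$ denotes the largest possible $M$. Codes are \emph{unrestricted} throughout: no algebraic structure is assumed on the code or on the alphabet.

Singleton \cite{S64} showed that
\[
A_q(n,d)\leq q^{k},\qquad k=n-d+1.
\]
A code of size $q^k$ is \emph{maximum distance separable (MDS)}, and $k$ is its \emph{dimension}. Such codes are the orthogonal arrays of index one studied by Bush \cite{B52}. The \emph{MDS conjecture} asserts that $n\leq q+1$ whenever $k\geq 2$ and $d\geq 3$, except that $n=q+2$ is possible when $q$ is a power of $2$ and $k\in\{3,q-1\}$.

For linear codes the conjecture goes back to Segre \cite{S55}, and Ball \cite{B12} proved it over prime fields. The dual of a linear MDS code is an MDS code \cite[Chapter~11]{MS77}, so the linear case $d=5$ is equivalent to the linear case $k=4$. That case was settled by Segre \cite{S55} for odd $q$ and by Casse \cite{C69} for even $q$.

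For unrestricted codes, small dimension and small minimum distance are separate problems. In small dimension, Bush \cite{B52} proved that $n\leq q+k-1$. Bruen and Silverman \cite{BS83} showed that, for $q>2$, equality requires $4\mid q$ if $k\geq 3$ and $36\mid q$ if $k\geq 4$; see \cite{A26} for a recent account. Those arguments rely on the projective planes that arise when a long code is shortened to dimension $2$. Shortening a code with $d=5$ leaves only four mutually orthogonal Latin squares, so no plane is available.

Less is known for small minimum distance. The Hamming bound gives $k\leq q-1$ for $d\geq 3$. For odd $q$, there is no $(q+2,q^{q-1},4)_q$ code \cite{B22}, and so $k\leq q-2$ for $d\geq 4$. For $q=2^m$ such a code does exist. For $d=5$ and even $q$, these bounds allow the lengths $q+2$ and $q+3$, both of which the conjecture forbids. For $q=8$ the whole conjecture has been verified by computer \cite{KO16}. We are not aware of an earlier result for $d=5$ that covers all powers of $2$.

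In this work, both lengths are excluded for every even $q\geq 4$ that is not divisible by $3$. For these $q$ we prove that
\begin{equation}
A_q(q+2,5)\leq \frac{q^{q-2}}{1+\eta},\qquad
\eta=\frac{(q-1)(q-3)}{q^2(q^2+3q-2)}. \label{eq:main}
\end{equation}
This settles the case $d=5$ of the MDS conjecture for these alphabets, and only for these. Section~\ref{sec:remaining} explains why the argument gives nothing for the others.

The proof has two parts. First, we attach to each word a graph on the coordinates and show that, when the code is close to MDS, almost all vertices of these graphs have degree $0$, $1$, or $q+1$. This is a counterpart, for nonlinear codes, of Qvist's theorem that the tangents of an oval in a plane of even order are concurrent \cite{Q52}. Second, we count the codewords at distance $3$ from a word, in the manner of the Johnson bound \cite{J62}. Words at distance $2$ from the code then rule out $q\equiv 1\pmod 3$, and words farther away rule out $q\equiv 2\pmod 3$. Divisibility conditions play a similar role in small dimension in \cite{BS83}.

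\section{Preliminaries}

We write $[n]$ for $\{1,2,\dots,n\}$. For words $w$ and $c$, let
\[
D(w,c)=\{i\in[n] : w_i\neq c_i\}.
\]

\subsection{Shortening and Puncturing}

Keeping the codewords that have the most frequent symbol in some coordinate and deleting that coordinate is called \emph{shortening}. Deleting a coordinate from all codewords is called \emph{puncturing}. For $2\leq d<n$, these operations give the standard inequalities
\begin{equation}
A_q(n,d)\leq q\,A_q(n-1,d),\qquad A_q(n,d)\leq A_q(n-1,d-1). \label{eq:mono}
\end{equation}

\subsection{The Graph of a Word}

From here to the end of the proof of Theorem~\ref{thm:main}, we let $q\geq 4$ and $n=q+2$, and $C$ is an $(n,M,5)_q$ code. Put
\[
\rho=M/q^{q-2},\qquad \varepsilon=1-\rho.
\]
Then $\varepsilon\geq 0$, with equality exactly when $C$ is MDS. The minimum distance is used only through the following fact: for every word $w$ and distinct $c,c'\in C$,
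\begin{equation}
|D(w,c)\cup D(w,c')|\geq 5. \label{eq:five}
\end{equation}

\begin{defn}
A codeword $c$ \emph{covers} a pair $\{i,j\}$ of distinct coordinates \emph{at} a word $w$ if $|D(w,c)\setminus\{i,j\}|\leq 1$. The graph $G_w$ has vertex set $[n]$, and its edges are the pairs that no codeword covers at $w$. The degree of $i$ in $G_w$ is denoted by $\delta_i(w)$.
\end{defn}

Whether $\{i,j\}$ is an edge of $G_w$ does not depend on the symbols $w_i$ and $w_j$.

\begin{lem}\label{lem:unique}
At most one codeword covers a given pair at a given word.
\end{lem}
\begin{proof}
If $c$ and $c'$ both cover $\{i,j\}$ at $w$, then $|D(w,c)\cup D(w,c')|\leq 4$. Hence $c=c'$ by \eqref{eq:five}.
\end{proof}

\begin{defn}
A word $w$ is \emph{remote at} $i$ if $|D(w,c)\setminus\{i\}|\geq 2$ for all $c\in C$. We set $\chi_i(w)=1$ if $w$ is remote at $i$, and $\chi_i(w)=0$ otherwise.
\end{defn}

Probabilities $\Pr$ and expectations $\E$ refer to a word $w$ chosen uniformly at random from $\A^n$.

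\section{Theoretical Results}

We begin with the parity and the first two moments of a degree $\delta_i$. These three facts together show that intermediate degrees are rare. We then show that intermediate degrees, or else too many vertices of full degree, are forced when $3\nmid q$.

\begin{lem}\label{lem:parity}
If $w$ is not remote at $i$, then $\delta_i(w)=0$. If $w$ is remote at $i$, then $\delta_i(w)\equiv q+1\pmod 2$.
\end{lem}
\begin{proof}
A codeword $c$ with $|D(w,c)\setminus\{i\}|\leq 1$ covers every pair that contains $i$, which gives the first claim.

Let $w$ be remote at $i$. Then $c$ covers $\{i,j\}$ exactly when $D(w,c)\setminus\{i\}$ has two elements, one of which is $j$. By Lemma~\ref{lem:unique}, the two-element sets obtained from different codewords are disjoint. So an even number of the $q+1$ pairs containing $i$ are covered.
\end{proof}

\begin{lem}\label{lem:first}
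For every $i\in[n]$,
\[
\E[\chi_i]=1-\frac{\rho}{q},\qquad
\E[\delta_i]=(q+1)\left(1-\rho\,\frac{q^2-q+1}{q^2}\right).
\]
\end{lem}
\begin{proof}
For each $c\in C$, the number of words $w$ with $|D(w,c)\setminus\{i\}|\leq 1$ is
\[
q\bigl(1+(q+1)(q-1)\bigr)=q^3.
\]
By \eqref{eq:five}, no word is counted for two codewords. Since $M/q^n=\rho/q^4$, the first formula follows.

Likewise, each codeword covers a given pair $\{i,j\}$ at exactly $q^2\bigl(1+q(q-1)\bigr)$ words, and by Lemma~\ref{lem:unique} no word is counted twice. The pair is therefore an edge with probability $1-\rho(q^2-q+1)/q^2$. Summing over the $q+1$ values of $j$ gives the second formula.
\end{proof}

\begin{lem}\label{lem:second}
For every $i\in[n]$,
\[
\E[\delta_i(\delta_i-1)]\geq \E[\delta_i].
\]
\end{lem}
\begin{proof}
Let $i,j,l$ be distinct coordinates, and let $w$ be a word for which $\{i,l\}$ is an edge of $G_w$. For $a\in\A$, let $w^a$ be obtained from $w$ by putting $a$ in coordinate $l$. Then $\{i,l\}$ is an edge of every $G_{w^a}$. We claim that $\{i,j\}$ is an edge of at least one of these $q$ graphs.

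Suppose that $c$ covers $\{i,j\}$ at $w^a$. If $D(w^a,c)\setminus\{i,j\}\subseteq\{l\}$, then $D(w,c)\subseteq\{i,j,l\}$, so $c$ covers $\{i,l\}$ at $w$. This contradicts the choice of $w$. Hence $D(w^a,c)\setminus\{i,j\}=\{m\}$ for some $m\notin\{i,j,l\}$, which implies that
\[
D(w,c)\subseteq\{i,j,l,m\}\quad\text{and}\quad a=c_l.
\]
By \eqref{eq:five}, each $m$ admits at most one such codeword $c$, and therefore at most one such symbol $a$. There are only $n-3=q-1$ choices of $m$, so the claim holds.

It follows that
\[
\Pr\bigl[\{i,j\}\text{ and }\{i,l\}\text{ are edges}\bigr]\geq
\frac1q\Pr\bigl[\{i,l\}\text{ is an edge}\bigr].
\]
Now sum over all ordered pairs $(j,l)$ of distinct coordinates other than $i$. The left side becomes $\E[\delta_i(\delta_i-1)]$. Each $l$ occurs with $q$ values of $j$, so the right side becomes $\E[\delta_i]$.
\end{proof}

\begin{lem}\label{lem:nucleus}
Let $q$ be even. For every $i\in[n]$,
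\begin{align}
\Pr[3\leq\delta_i\leq q-1]&\leq \frac{q^2-1}{2(q-2)}\,\varepsilon, \label{eq:middle}\\
\Pr[\delta_i\geq 3]&\leq \frac{q^2+2q-1}{2q}\,\varepsilon+\frac{q-1}{q^3}\,\rho. \label{eq:large}
\end{align}
\end{lem}
\begin{proof}
Write $\delta=\delta_i$ and $\chi=\chi_i$, and put
\[
u=\Pr[3\leq\delta\leq q-1],\qquad v=\Pr[\delta=q+1].
\]
By Lemma~\ref{lem:parity}, we have $\delta=0$ when $\chi=0$, and $\delta\in\{1,3,\dots,q+1\}$ when $\chi=1$. In particular, $\Pr[\delta\geq 3]=u+v$. The random variable
\[
\chi(\delta-1)(q+1-\delta)=-\delta(\delta-1)+(q+1)\delta-(q+1)\chi
\]
is nonnegative, and it is at least $2(q-2)$ when $3\leq\delta\leq q-1$. Taking expectations and applying Lemmas~\ref{lem:second} and \ref{lem:first}, we get
\begin{align*}
2(q-2)u&\leq q\,\E[\delta]-(q+1)\E[\chi]\\
&=(q+1)\left(q-\rho\,\frac{q^2-q+1}{q}-1+\frac{\rho}{q}\right)
=(q^2-1)\varepsilon,
\end{align*}
which is \eqref{eq:middle}.

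The variable $\chi(\delta-1)=\delta-\chi$ is also nonnegative, so Lemma~\ref{lem:first} gives
\[
2u+qv\leq\E[\delta]-\E[\chi]=q\varepsilon+\frac{q-1}{q^2}\,\rho.
\]
Therefore
\[
u+v\leq\frac{q-2}{q}\,u+\varepsilon+\frac{q-1}{q^3}\,\rho.
\]
Substituting \eqref{eq:middle} yields \eqref{eq:large}.
\end{proof}

Thus, for an MDS code with $q$ even, all degrees belong to $\{0,1,q+1\}$, and a given vertex has degree $q+1$ for at most a fraction $(q-1)/q^3$ of the words. The next lemma is the only place where the residue of $q$ modulo $3$ enters.

\begin{lem}\label{lem:triples}
Let $q$ be even.
\begin{enumerate}
\item If $q\equiv 1\pmod 3$ and $w$ is at distance $2$ from a codeword, then $3\leq\delta_i(w)\leq q-1$ for some $i$.
\item If $q\equiv 2\pmod 3$ and $w$ is at distance at least $3$ from all codewords, then $\delta_i(w)\geq 3$ for some $i$.
\end{enumerate}
\end{lem}
\begin{proof}
For the first claim, let $D(w,c)=\{a,b\}$ with $c\in C$, and let $V=[n]\setminus\{a,b\}$, so that $|V|=q$. By \eqref{eq:five}, every other codeword $c'$ satisfies $|D(w,c')\cap V|\geq 3$. Hence $w$ is remote at every $i\in V$, and $\delta_i(w)$ is odd for these $i$ by Lemma~\ref{lem:parity}. The codeword $c$ covers precisely the pairs that meet $\{a,b\}$. So all edges of $G_w$ lie in $V$, and all degrees are at most $q-1$.

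A codeword $c'\neq c$ covers a pair in $V$ exactly when $D(w,c')$ is a three-element subset of $V$ containing that pair. By Lemma~\ref{lem:unique}, the number of covered pairs in $V$ is therefore divisible by $3$. If every vertex of $V$ had degree $1$, this number would be
\[
\binom q2-\frac q2=\frac{q(q-2)}{2},
\]
which is not divisible by $3$ when $q\equiv 1\pmod 3$.

For the second claim, $w$ is remote at every coordinate, so all $q+2$ degrees are odd. A codeword $c$ covers a pair exactly when $D(w,c)$ has three elements and contains that pair. The number of covered pairs is again divisible by $3$. If all degrees were $1$, this number would be
\[
\binom{q+2}{2}-\frac{q+2}{2}=\frac{q(q+2)}{2},
\]
which is not divisible by $3$ when $q\equiv 2\pmod 3$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $q\geq 4$ be even and not divisible by $3$, and let $\eta>0$ be as in \eqref{eq:main}. Then
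\[
A_q(q+2,5)\leq\frac{q^{q-2}}{1+\eta}.
\]
\end{thm}
\begin{proof}
Since $1=\rho+\varepsilon$, it suffices to show that $\varepsilon\geq\eta\rho$. By \eqref{eq:five}, the balls of radius $2$ around the codewords are disjoint.

Suppose first that $q\equiv 1\pmod 3$. The fraction of words at distance $2$ from a codeword is $\rho\binom{q+2}{2}(q-1)^2/q^4$. Lemma~\ref{lem:triples} and \eqref{eq:middle}, summed over the $q+2$ coordinates, give
\[
\rho\,\frac{(q+2)(q+1)(q-1)^2}{2q^4}\leq(q+2)\,\frac{q^2-1}{2(q-2)}\,\varepsilon.
\]
Hence
\[
\varepsilon\geq\frac{(q-1)(q-2)}{q^4}\,\rho\geq\eta\rho.
\]

Suppose next that $q\equiv 2\pmod 3$. A ball of radius $2$ has
\[
B=1+(q+2)(q-1)+\binom{q+2}{2}(q-1)^2
\]
words. The fraction of words at distance at least $3$ from all codewords is thus
\[
1-\frac{\rho B}{q^4}=\varepsilon+\frac{q^4-B}{q^4}\,\rho.
\]
Lemma~\ref{lem:triples} and \eqref{eq:large} give
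\[
\varepsilon+\frac{q^4-B}{q^4}\,\rho\leq
(q+2)\left(\frac{q^2+2q-1}{2q}\,\varepsilon+\frac{q-1}{q^3}\,\rho\right).
\]
We collect the terms in $\rho$ and in $\varepsilon$ using the identities
\begin{align*}
q^4-B-q(q+2)(q-1)&=\tfrac12\,q(q+1)(q-1)(q-3),\\
(q+2)(q^2+2q-1)-2q&=(q+1)(q^2+3q-2).
\end{align*}
The result is
\[
\frac{(q+1)(q-1)(q-3)}{2q^3}\,\rho\leq\frac{(q+1)(q^2+3q-2)}{2q}\,\varepsilon,
\]
that is, $\varepsilon\geq\eta\rho$.
\end{proof}

For example, $A_8(10,5)\leq 260\,487$, whereas the Singleton bound is $262\,144$.

\begin{cor}\label{cor:general}
Let $q\geq 4$ be even and not divisible by $3$. If $d\geq 5$ and $k=n-d+1\geq q-2$, then $A_q(n,d)\leq q^k/(1+\eta)$. In particular, every $q$-ary MDS code with $d\geq 5$ satisfies $k\leq q-3$, or equivalently $n\leq q+d-4$.
\end{cor}
\begin{proof}
By \eqref{eq:mono},
\[
A_q(n,d)\leq A_q(k+4,5)\leq q^{k-q+2}A_q(q+2,5).
\]
Now apply Theorem~\ref{thm:main}.
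\end{proof}

\begin{cor}[MDS conjecture for $d=5$ and even $q$ prime to $3$]
Let $q\geq 4$ be even and not divisible by $3$. Every $(n,q^{n-4},5)_q$ code has $n\leq q+1$. If $q$ is a power of $2$ and $n\geq 5$, then such a code exists if and only if $n\leq q+1$.
\end{cor}
\begin{proof}
The bound is the case $d=5$ of Corollary~\ref{cor:general}. For a prime power $q$, the doubly extended Reed--Solomon code with four check symbols and its shortenings give all lengths from $5$ to $q+1$ \cite[Chapter~11]{MS77}.
\end{proof}

\section{The Remaining Alphabets}\label{sec:remaining}

The argument does not decide whether a $(q+2,q^{q-2},5)_q$ code exists when $q$ is odd or divisible by $6$. If $6\mid q$, then Lemma~\ref{lem:nucleus} still holds, but both $q(q-2)/2$ and $q(q+2)/2$ are divisible by $3$, so the counts in Lemma~\ref{lem:triples} give no contradiction. If $q$ is odd, then all degrees are even by Lemma~\ref{lem:parity}. The graphs $G_w$ are then no longer forced to be matchings, and their numbers of edges are not determined.

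\begin{thebibliography}{99}

\bibitem{S64}
R.~C. Singleton, ``Maximum distance $q$-nary codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~10, pp.~116--118, 1964.

\bibitem{B52}
K.~A. Bush, ``Orthogonal arrays of index unity,'' \emph{Ann. Math. Statist.}, vol.~23, pp.~426--434, 1952.

\bibitem{S55}
B.~Segre, ``Curve razionali normali e $k$-archi negli spazi finiti,'' \emph{Ann. Mat. Pura Appl.}, vol.~39, pp.~357--379, 1955.

\bibitem{B12}
S.~Ball, ``On sets of vectors of a finite vector space in which every subset of basis size is a basis,'' \emph{J. Eur. Math. Soc.}, vol.~14, pp.~733--748, 2012.

\bibitem{MS77}
F.~J. MacWilliams and N.~J.~A. Sloane, \emph{The Theory of Error-Correcting Codes}. Amsterdam: North-Holland, 1977.

\bibitem{C69}
L.~R.~A. Casse, ``A solution to Beniamino Segre's `Problem $I_{r,q}$' for $q$ even,'' \em```
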